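# A short proof of singularity formation for radially symmetric expanding Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chen and Wang proved that a radially symmetric supersonic expanding flow of a polytropic gas with $1<\gamma<3$ breaks down if it is strongly compressive at one point. We prove this using one identity, one barrier and one scalar differential inequality. The argument is the same for all $\gamma$ and for both wave families. It gives an explicit threshold and uses the data only on a compact interval.

## 1. Introduction

Let $m=d-1\ge1$ and $1<\gamma<3$. A *classical solution on $[0,T)$* is a $C^1$ pair $(\rho,u)$ on $\{r>0,\ 0\le t<T\}$, with $\rho>0$, that satisfies
$$
(r^m\rho)_t+(r^m\rho u)_r=0,\qquad \rho(u_t+uu_r)+(K\rho^\gamma)_r=0 .
$$
Put
$$
\theta=\frac{\gamma-1}2,\qquad \kappa=\frac{3-\gamma}4,\qquad \lambda=\frac{\gamma+1}4,
$$
so that $\kappa+\lambda=2\kappa+\theta=1$. Define
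$$
h=\sqrt{K\gamma}\,\rho^\theta,\qquad \sigma=\frac h\theta,\qquad v=\frac1{r^m\rho},\qquad U=\frac{mu}r,\qquad q_\pm=(u\pm\sigma)_r+U .
$$

### Previous results

In one dimension, singularity formation is due to Lax [8] and, for large data with $1<\gamma<3$, to Chen, Pan and Zhu [5].

The radial theorem is due to Cai, Chen and Wang [1, Theorem 2.2] and is recalled in Section 3. Their proof works in Lagrangian coordinates and takes a coupled and a decoupled Riccati system from Chen, Young and Zhang [6]. It proves density lower bounds separately for $\gamma\le5/3$ and $\gamma>5/3$. It then estimates the roots of the decoupled quadratics, with separate logarithmic variables at $\gamma=5/3$.

The simplest later approach I know is that of Chen, El-Katri, Hu and Shen [4], extended to non-isentropic flow in [3]. They use gradient variables that vanish on steady flows. These satisfy a homogeneous Riccati system with coefficients rational in $u$ and $h$. They obtain blow-up when one of these variables is sufficiently negative, and refer to [1] for a density lower bound.

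### What is new

**Theorem 1.** *Let $R,C_0,T,M>0$ and $\omega\ge mC_0/R$. Put $\xi_+=R$ and $\xi_-=R+2C_0T$. Suppose that a classical solution exists on $[0,T)$ and that its initial data satisfy*
$$
\sigma\le u\le C_0,\qquad vq_+\le M,\qquad vq_-\le M\qquad\text{on } I=[\xi_+,\xi_-].
$$
*Then, for either sign, with $v_*=v(\xi_\pm,0)$,*
$$
-v_*^\kappa\,q_\pm(\xi_\pm,0)\le\Big(\frac{e^{4\kappa\omega T}}{\lambda T}+\frac{\omega\,e^{4\omega T}}{\kappa}\Big)(v_*+MT)^\kappa. \tag{1}
$$

So compression stronger than (1) forces breakdown before time $T$. Section 3 deduces the theorem of [1], with its threshold and its time bound.

The new ingredient is the one-sided estimate
$$
q_\pm\le e^{4\omega t}\min\Big\{\frac Mv,\ \Big(\frac Mv\Big)^{\kappa}t^{\kappa-1}\Big\}. \tag{2}
$$
The first bound controls the density. The second, of Oleinik type, bounds the effect of the opposite wave family by an integrable function of time. Both come from a single first-contact argument. This replaces the decoupling, the root estimates and the two density theorems of [1].

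The other ingredients are known:

- The weight $v^\kappa$ is Lax's [8].
- The barrier $M/v$ comes from G. Chen [2].
- The invariant region in Step 1 is in [7] and [1].
- Nonnegative coupling in expanding flow is used, for other variables, in [4].
- Characteristic derivatives of the density, such as $q_\pm$, are standard unknowns in the method of characteristic decomposition [9], which G. Lai and coauthors have applied to radial flows.

The proof below uses no result from these papers.

## 2. Proof of Theorem 1

Let $D_\pm=\partial_t+(u\pm h)\partial_r$ and $k_\pm=m(u\pm h)/(2r)$, so that $U=k_++k_-$. The Euler equations read
$$
u_t+uu_r+h\sigma_r=0,\qquad \sigma_t+u\sigma_r+h(u_r+U)=0 .
$$
Since $d\sigma=h\,d\log\rho$, they give $D_\pm\log\rho=-q_\mp$ and
$$
D_\pm(u\pm\sigma)=\mp hU,\qquad D_\pm\log v=q_\mp-2k_\pm. \tag{3}
$$

### Step 1. The flow stays supersonic

Let $\Gamma_\pm$ be the $D_\pm$-characteristic from $(\xi_\pm,0)$. Let $\Delta$ be the closed region between the two curves, for as long as both exist and have not met. Backward characteristics from points of $\Delta$ stay in $\Delta$ and reach $I$.

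By (3), $D_-(u-\sigma)\ge(mh/r)(u-\sigma)$, so $u\ge\sigma>0$ in $\Delta$. Then $D_+(u+\sigma)<0$, so $u+\sigma\le2C_0$. Since $h\le\sigma$, both speeds $u\pm h$ lie in $[0,2C_0]$. Hence $\Gamma_+$ and $\Gamma_-$ exist and do not meet for $t<T$, and
$$
0\le k_\pm\le\omega,\qquad 0<U\le2\omega\qquad\text{in }\Delta. \tag{4}
$$

(If one assumes only $\rho\ge0$ for $t>0$, positivity in $\Delta$ is automatic, because $\rho$ solves a linear ODE along particle paths.)

### Step 2. The identity

We claim that
$$
D_\pm q_\pm=(k_\pm-\kappa q_\pm)(q_\mp-q_\pm)-(q_\pm-U)^2-U^2/m. \tag{5}
$$
With $w=u+\sigma$, equation (3) and the equation for $u$ give
$$
D_+w_r=-(u+h)_rw_r-h_rU-hU_r,\qquad D_+U=hU_r-\frac{mh}r\sigma_r-\frac{U^2}m .
$$
Add these, and use $h_r=\theta\sigma_r$ and $(u+h)_r=w_r-2\kappa\sigma_r$:
$$
D_+q_+=\Big(2\kappa w_r-\theta U-\frac{mh}r\Big)\sigma_r-w_r^2-\frac{U^2}m .
$$
This is (5), because $w_r=q_+-U$ and $2\sigma_r=q_+-q_-$. The other sign follows from the symmetry $(h,\sigma)\mapsto(-h,-\sigma)$.

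The formula for $D_+w_r$ needs only $C^1$ regularity. Let $X(\xi,t)$ be the flow of $u+h$. Differentiate $w(X,t)=w(\xi,0)-\int_0^t(hU)(X,s)\,ds$ in $\xi$, and use $X_\xi=\exp\int_0^t(u+h)_r\,ds$. This shows that $w_r$ is $C^1$ along the characteristic, with the stated derivative.

Dropping the $U^2$ terms from (5) leaves
$$
D_\pm q_\pm<k_\pm(q_\mp-q_\pm)+q_\pm(2U-\lambda q_\pm-\kappa q_\mp). \tag{6}
$$
From now on we use only (4), (6) and the formula for $D_\pm\log v$. These are symmetric in the two signs.

### Step 3. The barrier (2) holds in $\Delta$

By increasing $M$ slightly and passing to the limit, we may assume $vq_\pm<M$ on $I$. Put
$$
B_\mu=e^{4\omega t}(M/v)^\mu t^{\mu-1},\qquad B=\min(B_1,B_\kappa).
$$
For small $t$ we have $q_\pm<B_1=B$. If (2) fails, compactness gives a first time $t>0$ at which $q_+$ or $q_-$ touches $B$. Say that $q_+=B=B_\mu\ge q_-$ at the point of contact, where $\mu\in\{1,\kappa\}$.

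If $\mu=\kappa$, then $B_\kappa\le B_1$ gives $Mt/v\ge1$, so $q_+\ge1/t$. Thus $(1-\mu)/t\le(1-\mu)q_+$ for both values of $\mu$. On the backward $D_+$-characteristic we have $q_+<B_\mu$ at earlier times. So at the point of contact
$$
\begin{aligned}
D_+q_+\ge D_+B_\mu&=q_+\Big(4\omega-\mu q_-+2\mu k_+-\frac{1-\mu}t\Big)\\
&\ge q_+\big(2U-\mu q_--(1-\mu)q_+\big)\\
&\ge q_+(2U-\kappa q_--\lambda q_+).
\end{aligned}
$$
The last line uses $\mu\ge\kappa$ and $q_-\le q_+$. Since $k_+(q_--q_+)\le0$, this contradicts (6).

### Step 4. Integration along one characteristic

We work on $\Gamma_+$; the argument on $\Gamma_-$ is identical. A prime denotes $D_+$. By (3) and the first bound in (2), $v'\le vq_-\le Me^{4\omega T}$. Hence
$$
v^\kappa\le W:=e^{4\kappa\omega T}(v_*+MT)^\kappa .
$$
Let $y=v^\kappa q_+$. By (3) and (6),
$$
y'\le-\lambda v^{-\kappa}y^2+k_+v^\kappa q_-+\big(2U-(1+2\kappa)k_+\big)y .
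$$
The last coefficient is nonnegative, since $U\ge k_+$ and $2\kappa<1$. The second bound in (2) therefore gives
$$
y'\le-\frac\lambda W y^2+\varphi(t)\quad\text{whenever }y\le0,\qquad \varphi(t)=\omega e^{4\omega T}M^\kappa t^{\kappa-1}. \tag{7}
$$

Put $f(t)=y(t)+\int_t^T\varphi$, and suppose $f(0)<0$. While $f<0$ we have $y\le f<0$, so $f'\le-\lambda f^2/W$. Thus $f$ stays negative, and
$$
0>\frac1{f(t)}\ge\frac1{f(0)}+\frac{\lambda t}W\qquad\text{for all }t<T .
$$
Hence $-f(0)\le W/(\lambda T)$. This also holds if $f(0)\ge0$. Therefore
$$
-y(0)\le\frac W{\lambda T}+\frac\omega\kappa e^{4\omega T}(MT)^\kappa,
$$
which implies (1). ∎

## 3. The theorem of Cai, Chen and Wang

We first write the quantities of [1] in our notation. There
$$
K_\tau=(\sqrt{K\gamma}/\theta)^{1/\theta},\qquad K_c=\theta/K_\tau,\qquad \eta=r^{m\theta}\sigma=(K_\tau/v)^\theta,\qquad \partial_{x'}=v\,\partial_r .
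$$
Their gradient variables are therefore
$$
\alpha=v(q_+-2k_-),\qquad \beta=v(q_--2k_+),\qquad (\tilde\alpha,\tilde\beta)=(K_\tau/v)^{1-\theta}(\alpha,\beta).
$$
Write $(Y_+,Y_-)$ for their $(Y,Q)$, or for $(Y_1,Q_1)$ when $\gamma=5/3$. Substituting in their definitions gives
$$
Y_\pm=K_\tau^\lambda v^\kappa\Big(q_\pm-\frac{m(u\mp bh)}{2\kappa r}\Big),\qquad
b=\begin{cases}\dfrac{\gamma+1}{5-3\gamma},&\gamma\ne\frac53,\\[2mm] \frac23-2\log\eta,&\gamma=\frac53.\end{cases} \tag{8}
$$

Fix $\bar r>0$. For $r\ge\bar r$, assume that the initial data satisfy $0<\sigma\le u\le C_0$, $v\le\bar v$, and the following bound with a positive constant $M_0$ or $N$.

- If $\gamma\le5/3$, assume $\alpha,\beta\le M_0$, and put $V=\bar v+M_0T$.
- If $\gamma>5/3$, assume $\tilde\alpha,\tilde\beta\le N$, and put $V=(\bar v^\theta+\theta K_\tau^{\theta-1}NT)^{1/\theta}$.

The hypotheses of [1] imply these. The threshold and the minimal time in [1] are
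$$
G_T=\frac{2C_0L}{\bar r}K_\tau^{-\kappa}V^\kappa,\qquad T_0=\frac{K_\tau\bar r}{\lambda C_0L}.
$$
Here $L=L_{15}+L_{16}$ if $\gamma\ne5/3$, and $L=\hat L_{15}+\hat L_{16}+2C_0\hat L_{17}\bar r^{m/3}$ if $\gamma=5/3$. The $L_j$ and $\hat L_j$ are sufficiently large constants, independent of the data, which [1] does not compute.

**Theorem 2.** *Under these assumptions, let $T\ge T_0$ and suppose that either*

1. *$Y_+(\bar r,0)<-G_T$, or*
2. *$Y_-(r_0,0)<-G_T$ for some $r_0\ge\bar r+2C_0\gamma T$.*

*Let $b_*=\max(0,\mp b)$ at that point, with the upper sign in case 1. If $L\ge10mK_\tau(1+b_*)/\kappa$, then there is no classical solution on $[0,T)$.*

*Proof.* For $\gamma>5/3$ put $M_0=N(\bar v/K_\tau)^{1-\theta}$. Then $\alpha,\beta\le M_0$, and Bernoulli's inequality gives
$$
V=\bar v(1+\theta M_0T/\bar v)^{1/\theta}\ge\bar v+M_0T .
$$
So for every $\gamma$ we have $\alpha,\beta\le M_0$ and $V\ge\bar v+M_0T_0$.

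Suppose that a solution exists. Apply Theorem 1 on $[0,T_0)$ with $\omega=mC_0/\bar r$ and $M=M_0+2\omega\bar v$. Take $\xi_+=\bar r$ in case 1 and $\xi_-=r_0$ in case 2. In both cases $I\subset[\bar r,\infty)$, and $v_*+MT_0\le e^{2\omega T_0}V$. Put
$$
x=\lambda\omega T_0=\frac{mK_\tau}L,\qquad c=\frac{1+\theta b_*}{2\kappa}.
$$
The fraction subtracted in (8) is at most $c\omega$, and $G_T=2K_\tau^\lambda V^\kappa/(\lambda T_0)$. So (1) gives
$$
-Y_\pm\le\frac{G_T}2\Big[e^{6\kappa x/\lambda}+\frac x\kappa e^{(4+2\kappa)x/\lambda}+cx\Big]. \tag{9}
$$
The condition on $L$ gives $x/\lambda\le x/\kappa\le0.1$ and $cx\le0.05$. The bracket is thus at most $e^{0.3}+0.1e^{0.5}+0.05<2$, a contradiction. ∎

For $\gamma\ne5/3$, the number $b$ depends only on $\gamma$. Theorem 2 is then [1, Theorem 2.2] with explicit constants and weaker hypotheses.

For $\gamma=5/3$, take $\hat L_{15}=\hat L_{16}=\hat L_{17}=30mK_\tau$. These suffice in case 1, since $b_*\le2\eta\le2C_0\bar r^{m/3}$. They also suffice in case 2 if $\eta(r_0,0)\ge1$, since then $b_*\le2/3$. Remarks A and B deal with the remaining subcase.

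## 4. Remarks on the printed statement

These remarks concern the arXiv version of [1].

**A. The gradient bounds must be imposed away from the origin.** In [1], $\alpha$ is assumed bounded on all of $r>0$, and $u=\rho=0$ at $r=0$. But $\alpha\le M_0$ gives
$$
w_r\le M_0r^m\rho\le Cw\quad\text{on }(0,1),\qquad w(0)=0 .
$$
Gronwall's inequality then contradicts $w>0$. Read literally, [1, Theorem 2.2] therefore holds in all cases because no data satisfy its hypotheses. Theorem 2 makes no use of this. It imposes the bounds only on $r\ge\bar r$, where the argument of [1] uses them.

**B. At $\gamma=5/3$, case 2 needs a logarithm.** If $\eta(r_0,0)<1$, our condition on $L$ contains $\log(1/\eta)$, whereas the printed $L$ does not. Once the hypotheses are localized, the statement with the printed $L$ is false in this subcase, whatever the $\hat L_j$ are.

To see this, take smooth data with constant density, $u=0$ near the origin, and $u=\sigma$ for $r\ge\bar r=1$. Standard local theory gives a classical solution for a short time. Choose the upper bound $C_0$ so large that this solution exists beyond $T=K_\tau/(\lambda C_0(\hat L_{15}+\hat L_{16}))$, and put $r_0=1+2C_0\gamma T$.

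Now pass to $(\rho,u)(r/\varepsilon,t/\varepsilon)$, multiplying $\bar r$, $r_0$ and $T$ by $\varepsilon$. As $\varepsilon\to0$, the quantity $\varepsilon^{1+m/3}G_T$ stays bounded, while $\varepsilon^{1+m/3}Y_-\to-\infty$ by (8). So case 2 holds, with no breakdown before $T$.

**C. The case $\gamma=3$.** The separate statement [1, Theorem 2.3] also involves $\log\eta$, and I do not claim it. The method gives the following criterion instead. If $\gamma=3$, and $\sigma\le u\le C_0$ and $q_\pm\le M$ on $I$, then existence on $[0,T)$ requires
$$
q_\pm(\xi_\pm,0)\ge-\sqrt{\omega M}-1/T .
$$
Steps 1 and 2 are unchanged. By (5) with $\kappa=0$ and a first-contact argument, the bound $q_\pm\le M$ persists. By (6), $f=q_\pm+\sqrt{\omega M}$ then satisfies $D_\pm f\le-f^2$ while it is negative, and we conclude as in Step 4.

## Appendix. The constants of [1] need not be enlarged

Theorems 1 and 2 do not depend on this appendix. It shows that the conclusion of Theorem 2 holds for *every* choice of constants permitted by the proof in [1], outside the subcase of Remark B.

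Put $a_\pm=q_\pm-2k_\mp$ and $l_\pm=m\theta(u\mp3h)/(2r)$. Then $D_\pm\log v=a_\mp$. Combining (5) with $D_\pm u=\pm h(q_\mp-U)$ and $D_\pm h=-\theta hq_\mp$ gives the system of [6]:
$$
D_\pm a_\pm=l_\pm(a_\mp-a_\pm)-a_\pm(\lambda a_\pm+\kappa a_\mp)-m(1+2m\theta)h^2/r^2. \tag{10}
$$
By (8),
$$
Y_\pm=K_\tau^\lambda v^\kappa(a_\pm-g_\pm),\qquad g_\pm=\frac m{2\kappa r}\big(\theta u\mp(b-2\kappa)h\big).
$$
The derivative $D_\pm g_\pm$ does not involve $a_\pm$. So in the equation $D_\pm Y_\pm=d_0+d_1Y_\pm+d_2Y_\pm^2$ of [1], we have $2d_1/d_2=K_\tau^\lambda v^\kappa(4g_\pm+2l_\pm/\lambda)$.

For $\gamma\ne5/3$, the inequality that defines the constants, [1, (6.7)], requires this to be at most $r^{-1}K_\tau^{-\kappa}v^\kappa(L_{15}u+L_{16}\sigma)$. At $u=\sigma$ this gives, for both signs,
$$
\frac1x\ge\frac{2\theta}\kappa\big(1\mp(b-2\kappa)\big)+\frac\theta\lambda(1\mp3\theta). \tag{11}
$$

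**The case $\gamma>5/3$.** Here $\kappa<1/3$, and
$$
c\le\bar c:=\frac{1-\theta b}{2\kappa}=\frac1\kappa+\frac\kappa{1-3\kappa},\qquad \bar c\ge\max(5,1/\kappa).
$$
The upper sign in (11), with $\theta\le\lambda$, gives $1/x\ge4\bar c-3$. So $x\le1/17$ and $x/\kappa\le\bar cx\le5/17$. The bracket in (9) is at most $e^{3/17}+\frac5{17}(e^{7/17}+1)<2$.

**The case $\gamma\le5/3$.** Here $3h\le\sigma$, so $0\le l_\pm\le\theta\omega$. By (10), Step 3 applies to $a_\pm$, with $M=M_0$ and no exponential factor. Put $W=V^\kappa$. Then $y=v^\kappa a_\pm+\theta\omega W/\lambda$ satisfies (7) with $\varphi=\theta\omega M_0^\kappa t^{\kappa-1}$.

If $g_\pm\le\bar g\omega$ at the initial point, we obtain (9) with the bracket replaced by
$$
1+x\big(\theta/\lambda+\theta/\kappa+\bar g\big).
$$
This is at most $2$ provided $\bar g\ge\theta/(2\kappa)$ and $1/x\ge4\bar g+\theta/\lambda$.

For $\gamma<5/3$, take $\bar g=\theta(1+b-2\kappa)/(2\kappa)$. Both conditions follow from $b>2\kappa$ and the lower sign in (11).

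For $\gamma=5/3$, take $\bar g=\frac12+C_0\bar r^{m/3}$. The defining inequality in [1] now has $\hat L_{15}u+\hat L_{16}\sigma+\hat L_{17}\sigma\log\eta$ on its right side. Evaluating it at $u=\sigma$, with $\eta=1$ and with $\eta\to\infty$, gives $\hat L_{15}+\hat L_{16}\ge3mK_\tau$ and $\hat L_{17}\ge4mK_\tau$. Hence $1/x\ge3+8C_0\bar r^{m/3}$, and both conditions hold. ∎
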